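\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof of the Mixing Criterion for Random Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miro, Rust, Sadun and Tadeo characterised topological mixing by a coprimality condition for primitive, compatible, locally recognisable random substitutions on two letters whose second eigenvalue lies outside the unit circle. We give a short, self-contained proof. The power-law estimates behind the earlier argument are replaced by one exact average, taken over the subwords of a square. Separately, we show that the recognisability hypothesis can be dropped.
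\end{abstract}

\maketitle

\section{Introduction}

A sequence can have a rigid hierarchical structure and still allow any two of its patterns to appear at every sufficiently large distance. This property is topological mixing. For substitutions it was studied by Dekking and Keane \cite{DK}. Kenyon, Sadun and Solomyak \cite{KSS} later proved a conjecture of Livshits: a primitive substitution on two letters with second eigenvalue $|\lambda_2|>1$ is mixing exactly when the iterated images of the two letters always have coprime lengths.

In a random substitution, each occurrence of a letter chooses its image from a finite list. Such rules were used as models of quasicrystals by Godr\`eche and Luck \cite{GL}, and their topological dynamics was developed by Rust and Spindeler \cite{RS}. The main theorem of Miro, Rust, Sadun and Tadeo \cite{MRST} extends the coprimality criterion to this setting.

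The difficult implication is that coprimality gives mixing. In \cite{MRST} it is reduced to the theorem of \cite{KSS}, by passing to deterministic subsystems and classifying the periodic substitutions on two letters. The proof in \cite{KSS} studies the planar region filled by the letter counts of legal words. It bounds the width of that region above by a power law, using a decomposition of words over all levels of the hierarchy. It then derives a matching lower bound by translating a lattice path, and compares widths in different directions. We know of no later simplification.

None of these steps is needed. Our observation is that the language contains a square $PP$ in which a prescribed letter is over-represented. Substituting gives such squares $WW$ at every scale, and inside a square the average letter count of a window can be computed exactly. This produces very unbalanced words of \emph{every} large length, with no error term to control. We finish with two ideas taken from \cite[Lemma~3.4 and Proposition~3.6]{KSS}: sliding a window to prescribe its letter counts and boundary letters, and applying B\'ezout's identity to the lengths of super-words. The converse is the usual recognisability argument of \cite{KSS,MRST}. The only outside result used is the Perron--Frobenius theorem.

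Section~\ref{sec:def} contains the definitions and statements. Section~\ref{sec:main} is the entire proof of the criterion. The remaining sections are supplements. Section~\ref{sec:norec} removes recognisability from the criterion and from the Pisot result of \cite{MRST}, Section~\ref{sec:ex} gives two examples, and Section~\ref{sec:til} treats tiling spaces.

\section{Definitions and main results}\label{sec:def}

\subsection{Random substitution subshifts}
Let $\A$ be a finite alphabet with at least two letters. For a word $w$, write $|w|$ for its length, $|w|_c$ for the number of occurrences of the letter $c$, and $\Phi(w)=(|w|_c)_{c\in\A}\in\Z^\A$ for its abelianisation.

\begin{definition}
A \emph{random substitution} $\vartheta$ assigns to each letter a finite non-empty set of non-empty words. It acts on words by
\[
\vartheta(c_1\cdots c_n)=\{B_1\cdots B_n : B_i\in\vartheta(c_i)\},
\]
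and on sets of words by taking unions. The elements of $\vartheta^k(c)$, for $c\in\A$, are the \emph{super-words of level $k$}. A word is \emph{legal} if it occurs in a super-word. The subshift $X_\vartheta\subseteq\A^\Z$ consists of the sequences whose finite subwords are all legal.

We call $\vartheta$ \emph{compatible} if $\Phi$ is constant on each set $\vartheta(c)$. These constant values are the columns of a matrix $M$, and $\vartheta$ is \emph{primitive} if some power of $M$ is positive.
\end{definition}

Let $\vartheta$ be primitive and compatible. Every $W\in\vartheta^k(w)$ has $\Phi(W)=M^k\Phi(w)$, so these words have a common length $|\vartheta^k(w)|$. Put
\[
g_k=\gcd\{|\vartheta^k(c)| : c\in\A\}.
\]
We write $\lambda_1$ for the Perron--Frobenius eigenvalue of $M$ and, on two letters, $\lambda_2$ for the other eigenvalue. Every legal word $u$ has the following properties.
\begin{itemize}
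\item[(L1)] All words in $\vartheta^k(u)$ are legal.
\item[(L2)] For all large $k$ and every letter $c$, some word in $\vartheta^k(c)$ contains $u$.
\item[(L3)] The word $u$ can be legally extended on both sides.
\end{itemize}
The first is immediate. The other two hold because every super-word of high level contains every letter in its interior. By (L3), the legal words are exactly the words that occur in $X_\vartheta$.

\begin{definition}[\cite{FRS,MRST}]
A \emph{decomposition} of a legal word is a cutting of it into non-empty pieces $w_1,\dots,w_r$, together with a legal \emph{root} $c_1\cdots c_r$, such that $w_i\in\vartheta(c_i)$, except that $w_1$ may be truncated on the left and $w_r$ on the right. By restriction, it induces a decomposition of each subword. We call $\vartheta$ \emph{locally recognisable} if there is an $N$ such that, whenever $sUt$ is legal and $|s|,|t|\ge N$, all decompositions of $sUt$ induce the same decomposition of $U$.
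\end{definition}

\subsection{Mixing of substitution subshifts}

\begin{definition}
The subshift $X_\vartheta$ is \emph{topologically mixing} if, for all legal $u,v$ and all sufficiently large $n$, there is a legal word $uwv$ with $|w|=n$.
\end{definition}

Our goal is Theorem~\ref{thm:main}. One of its implications holds on any alphabet.

\begin{theorem}[{\cite[Theorem~12]{MRST}}]\label{thm:nec}
Let $\vartheta$ be a primitive, compatible, locally recognisable random substitution. If $X_\vartheta$ is topologically mixing, then $g_k=1$ for all $k\ge1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~13]{MRST}}]\label{thm:main}
Let $\vartheta$ be a primitive, compatible, locally recognisable random substitution on two letters with $|\lambda_2|>1$. Then $X_\vartheta$ is topologically mixing if and only if $g_k=1$ for all $k\ge1$.
\end{theorem}

As in \cite{MRST}, recognisability is used only to show that mixing implies coprimality. A somewhat longer argument for that implication gives a strengthening, which we have not found in the literature.

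\begin{theorem}\label{thm:norec}
Theorem~\ref{thm:main} holds without local recognisability.
\end{theorem}

Finally, $X_\vartheta$ is \emph{$C$-balanced} if the counts of any letter in two legal words of equal length differ by at most $C$. The next statement is \cite[Theorem~16]{MRST} without its assumption that recognisable words exist.

\begin{theorem}\label{thm:pisot}
Let $\vartheta$ be primitive and compatible. Suppose that $X_\vartheta$ is $C$-balanced, or that all eigenvalues of $M$ other than $\lambda_1$ have modulus less than $1$. Then $X_\vartheta$ is not topologically mixing.
\end{theorem}

\section{Topological mixing for primitive random substitutions}\label{sec:main}

\subsection{A necessary condition}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
We show by induction on $k$ that there is a non-empty legal word $u$ such that
\begin{equation}\label{eq:return}
\Phi(uw)\in M^k\Z^\A\quad\text{whenever $uwu$ is legal.}
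\end{equation}
This suffices. The column sums of $M^k$ are the lengths $|\vartheta^k(c)|$, so \eqref{eq:return} makes $|uw|$ a multiple of $g_k$, and mixing forces $g_k=1$.

For $k=0$, take any letter. Given $u$ for level $k$, extend it legally by $N$ letters on each side and substitute. This gives a legal word $u'=sUt$ with $U\in\vartheta(u)$ and $|s|,|t|\ge N$. Suppose that $u'wu'$ is legal, and take a decomposition of it. By recognisability, both copies of $U$ have root $u$ and are cut as in the construction of $u'$. By compatibility their end pieces have full length, so both copies begin and end at cuts. Hence there is a legal word $uxu$ with $Utws\in\vartheta(ux)$, and
\[
\Phi(u'w)=\Phi(Utws)=M\Phi(ux)\in M^{k+1}\Z^\A. \qedhere
\]
\end{proof}

\subsection{Substitutions on two letters}\label{sec:two}
Let $\vartheta$ be primitive and compatible on $\{a,b\}$, with $|\lambda_2|>1$. Name the letters so that $ab$ is legal. Let $\delta$ be a real left eigenvector of $M$ for $\lambda_2$, viewed as a linear form, and write $\delta(w)=\delta(\Phi(w))$. Since $\delta$ vanishes on the positive right eigenvector for $\lambda_1$, we can choose its sign so that $\delta(a)>0>\delta(b)$. We have
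\[
\delta(W)=\lambda_2^k\,\delta(w)\qquad\text{for } W\in\vartheta^k(w).
\]
In particular, $\delta$ is unbounded above and below on legal words.

\begin{lemma}\label{lem:square}
Let $D>0$. For every sufficiently large $n$, there are legal words $w^+,w^-$ of length $n$ with $\delta(w^+)>D$ and $\delta(w^-)<-D$.
\end{lemma}

\begin{proof}
Let $r\ge0$ be least such that $ab^ra$ is legal, and put $P=ab^r$. Extend $ab^ra$ legally by $r$ letters to the right. By minimality these letters are all $b$, so $PP$ is legal. Again by minimality, every legal word consists of copies of $P$, further $b$'s, and at most one further $a$. As $\delta$ is unbounded above, it follows that $\delta(P)>0$.

Given $n>|P|$, let $k$ be the least even number with $|\vartheta^k(P)|\ge n$, and take $W\in\vartheta^k(P)$. Then $WW$ is legal, and $n\le|W|\le Kn$, where $K=\max_c|\vartheta^2(c)|$. Consider the $|W|$ windows of length $n$ in $WW$ that start in the first copy of $W$. Read cyclically, they cover each position of $W$ exactly $n$ times. The mean of $\delta$ over these windows is therefore
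\[
\frac{n}{|W|}\,\delta(W)\ \ge\ \frac{\lambda_2^k\,\delta(P)}{K}.
\]
Since $k\to\infty$ with $n$, the mean eventually exceeds $D$, and one of the windows serves as $w^+$. To obtain $w^-$, exchange the letters and replace $\delta$ by $-\delta$.
\end{proof}

The next step is the sliding argument of \cite[Lemma~3.4]{KSS}.

\begin{lemma}\label{lem:slide}
Let $D>0$. For every $z\in\Z^2$ with $|\delta(z)|\le D$ and $z_1+z_2$ sufficiently large, there is a legal word $awb$ with $\Phi(aw)=z$.
\end{lemma}

\begin{proof}
Take $w^\pm$ of length $n=z_1+z_2$ from Lemma~\ref{lem:square}. On vectors with coordinate sum $n$, the form $\delta$ increases with the first coordinate, so $|w^+|_a>z_1>|w^-|_a$. By (L1) and (L2), some legal word in $\vartheta^k(ab)$, with $k$ large, contains $w^+$ to the left of $w^-$. Slide a window of length $n$ from $w^+$ to $w^-$. Its number of $a$'s changes by at most one at each step, so at some step it falls from $z_1$ to $z_1-1$. At that step an $a$ leaves and a $b$ enters. Just before it, the window is thus a word $aw$ with $\Phi(aw)=z$, followed by $b$.
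\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:nec}, we need only prove mixing when all $g_k$ equal $1$. Let $u,v$ be legal. By (L2), they occur in words $U\in\vartheta^k(a)$ and $V\in\vartheta^k(b)$ respectively, for some $k$. The lengths $p=|U|$ and $q=|V|$ are coprime, so for every integer $m$ the equation
\[
pz_1+qz_2=m
\]
has a solution $z\in\Z^2$. Adding $(q,-p)$ gives another solution and increases $\delta(z)$ by $D=q\delta(a)-p\delta(b)>0$. We can therefore arrange that $|\delta(z)|\le D$. Then
\[
Dz_1=q\delta(z)-m\delta(b)\qquad\text{and}\qquad Dz_2=m\delta(a)-p\delta(z)
\]
both tend to $+\infty$ with $m$. For all large $m$, Lemma~\ref{lem:slide} gives a legal word $awb$ with $\Phi(aw)=z$. For $W\in\vartheta^k(w)$, the word $UWV$ is legal and $|UW|=m$. Hence the gap between $u$ and $v$ takes every sufficiently large value.
\end{proof}

\begin{remark}
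In the proof of Lemma~\ref{lem:square} we have $n\le|W|=O(\lambda_1^k)$. The mean computed there is thus at least a positive constant times $n^{\log|\lambda_2|/\log\lambda_1}$. This recovers the lower bound of \cite[Proposition~1.5]{KSS}, although we do not need it.
\end{remark}

\section{Excluding mixing without recognisability}\label{sec:norec}

Both proofs in this section use words on which a linear form is extremal, or nearly so. Such words can recur only at restricted distances.

\subsection{Second eigenvalue outside the unit circle}

\begin{proof}[Proof of Theorem~\ref{thm:norec}]
Keep the notation of Section~\ref{sec:two}, where coprimality was shown to imply mixing without recognisability. For the converse, fix $k$. We construct a legal word $u$ such that $g_k$ divides $|uw|$ whenever $uwu$ is legal. Call the super-words of level $k$ \emph{blocks}, and let $L$ be their greatest length.

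\emph{Step 1: an extremal word.}
Put $F(z)=\delta(z)-\varepsilon(z_1+z_2)$. Choose $\varepsilon>0$ so small that $F(a)>0$ and $F(w)>(L+2)\delta(a)$ for some legal $w$. By avoiding countably many values of $\varepsilon$, we also make $F(a)/F(b)$ irrational. The form $f=F\circ M^{-k}$ is then injective on $\Z^2$, and $f(W)=F(w)$ for $W\in\vartheta^k(w)$.

Since $|\lambda_2|<\lambda_1$, there is a level at which $F$ is negative on all super-words. Every legal word is a concatenation of these super-words and two ends of bounded length. So $F(w)\to-\infty$ as $|w|\to\infty$, and $F$ attains a maximum $H$ on legal words. A maximiser has more than $L+2$ letters. Since $F(a)>0>F(b)$, it begins and ends with $a$ and can be extended on either side only by $b$. Thus there is a legal word $ba\,y_0\,ab$ with $F(ay_0a)=H$ and $|y_0|>L$.

\emph{Step 2: extremal ends.}
Put $F^+(a)=F(a)$ and $F^+(b)=0$. Choose a letter $c$ and a suffix $s$ of a word in $\vartheta^k(c)$ so that $\alpha=f(s)-F^+(c)$ is as large as possible. Likewise, choose a letter $d$ and a prefix $t$ of a word in $\vartheta^k(d)$ to maximise $\beta=f(t)-F^+(d)$. Let $cyd$ be the subword of $ba\,y_0\,ab$ that runs from the letter $c$ in the initial $ba$ to the letter $d$ in the final $ab$. Then $F^+(c)+F(y)+F^+(d)=H$. For any $Y\in\vartheta^k(y)$, the word $u=sYt$ is legal, with
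\[
|u|>L\qquad\text{and}\qquad f(u)=\alpha+H+\beta.
\]

\emph{Step 3: the position of $u$.}
Consider any occurrence of $u$ in a word of $\vartheta^k(x)$, with $x$ legal. It meets at least two blocks. So $u=s'Y't'$, where $c'y'd'$ is a subword of $x$, $s'$ is a suffix of a word in $\vartheta^k(c')$, $Y'\in\vartheta^k(y')$, and $t'$ is a prefix of a word in $\vartheta^k(d')$. Now
\[
f(u)=\bigl[f(s')-F^+(c')\bigr]+\bigl[F^+(c')+F(y')+F^+(d')\bigr]+\bigl[f(t')-F^+(d')\bigr].
\]
The middle bracket is the value of $F$ on a possibly empty subword of $c'y'd'$. The brackets are therefore at most $\alpha$, $H$ and $\beta$, and all three bounds must be attained. In particular, $f(t')-f(t)\in\{0,\pm F(a)\}$. By injectivity, $\Phi(t')-\Phi(t)\in\{0,\pm M^k\Phi(a)\}$, so $|t'|\equiv|t|\pmod{g_k}$.

All block lengths are multiples of $g_k$, so all occurrences of $u$ end in the same residue class modulo $g_k$. By (L2), every legal word $uwu$ lies in a word of $\vartheta^k(x)$ for some legal $x$. Hence $g_k$ divides $|uw|$.
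\end{proof}

\subsection{Pisot random substitutions}
That bounded discrepancy forces an underlying rotation is an idea going back to Gottschalk and Hedlund \cite{GH}. For balanced sequences and random substitutions it is developed, through generic factors, by Gohlke, Mitchell, Rust and Samuel \cite{GMRS}. The following proof is a direct form of that idea.

\begin{proof}[Proof of Theorem~\ref{thm:pisot}]
Fix a letter $a$. Let $\rho\in(0,1)$ be the $a$-entry of the right Perron--Frobenius eigenvector with coordinate sum $1$, and define a linear form by $\Delta(w)=|w|_a-\rho|w|$.

Either hypothesis makes $\Delta$ bounded on legal words. In the balanced case, cutting long super-words into pieces of length $n$ shows that $\rho n$ lies between the least and greatest number of $a$'s in a legal word of length $n$. Hence $|\Delta|\le C$. In the other case, $\Delta M^j$ decays exponentially, since $\Delta$ vanishes on the Perron--Frobenius eigenvector. Repeatedly removing the incomplete end pieces of a legal word $w$ and desubstituting gives a finite sum $\Phi(w)=\sum_jM^jz^{(j)}$ with uniformly bounded vectors $z^{(j)}$, and the bound follows.

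Suppose that $X_\vartheta$ is mixing, and let $0<2\varepsilon<\min(\rho,1-\rho)$. Choose legal words $u^+,u^-$ on which $\Delta$ is within $\varepsilon$ of its supremum and infimum respectively, and a legal word $u$ containing both. If $uwu$ is legal, it has subwords with abelianisations $\Phi(uw)+\Phi(u^\pm)$. Hence $|\Delta(uw)|\le\varepsilon$, so $\rho|uw|$ is within $\varepsilon$ of an integer. This cannot hold for two consecutive values of $|uw|$, which contradicts mixing.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Let $\vartheta\colon a\mapsto\{abbb,bbba\},\ b\mapsto\{a\}$. Here $\lambda_2=(1-\sqrt{13})/2<-1$. The lengths $(p,q)$ of the super-words start at $(1,1)$ and evolve by $(p,q)\mapsto(p+3q,p)$. Since $p\equiv1\pmod3$ throughout, they remain coprime. So $X_\vartheta$ is topologically mixing by Section~\ref{sec:two}. The squares used in Lemma~\ref{lem:square} are simply $aa$ and $bb$.
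\end{example}

\begin{example}
Let $\vartheta\colon a\mapsto\{aaab,aaba\},\ b\mapsto\{abbb,bbba\}$, so that $\lambda_2=2$ and $g_1=4$. Let $\theta_1$ always choose the first listed image and $\theta_2$ the second. Then $\theta_1(w)a=a\theta_2(w)$ for every word $w$. Arbitrarily long legal words therefore have two decompositions with no common interior cut, and $\vartheta$ is not locally recognisable. Theorem~\ref{thm:main} does not apply, but Theorem~\ref{thm:norec} shows that $X_\vartheta$ is not topologically mixing.
\end{example}

\section{Random substitution tiling spaces}\label{sec:til}

Give each letter $c$ a length $\ell(c)>0$, and extend $\ell$ additively to words. Replacing letters by intervals turns $X_\vartheta$ into a space $\Omega_\vartheta$ of tilings, on which $\mathbb{R}$ acts by translation. In terms of cylinder sets, topological mixing of this action means the following (compare \cite[Section~1]{KSS}). For all legal $u,v$ and all $\varepsilon>0$, every sufficiently large real number is within $\varepsilon$ of some $\ell(uw)$ with $uwv$ legal. Lemma~\ref{lem:slide} also gives the tiling version of the criterion.

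\begin{theorem}[{\cite[Section~6]{MRST}}]
Let $\vartheta$ be primitive and compatible on $\{a,b\}$, with $|\lambda_2|>1$. Then $\Omega_\vartheta$ is topologically mixing if and only if $\ell(a)/\ell(b)$ is irrational.
\end{theorem}

\begin{proof}
If the ratio is rational, all values of $\ell$ lie in a discrete subgroup of $\mathbb{R}$, which rules out mixing. Suppose it is irrational. Given $u,v$, choose $U,V$ as in the proof of Theorem~\ref{thm:main}, and put $p=\ell(U)$ and $q=\ell(V)$. As $M$ is invertible over $\mathbb{Q}$, the ratio $p/q$ is irrational. Given $\varepsilon>0$, there is thus a finite set $E\subset\Z^2$ such that every point of $[0,p+q]$ is within $\varepsilon$ of some $pe_1+qe_2$ with $e\in E$.

Let $x$ be the positive vector with $\delta(x)=0$ and $px_1+qx_2=1$. For $\tau>0$, round the coordinates of $\tau x$ down and add a suitable element of $E$. This gives $z\in\Z^2$ with $|pz_1+qz_2-\tau|\le\varepsilon$, and with $z-\tau x$ bounded independently of $\tau$. So $\delta(z)$ is bounded and $z_1+z_2\to\infty$. For large $\tau$, Lemma~\ref{lem:slide} and substitution give a legal word $UWV$ with $\ell(UW)=pz_1+qz_2$. The distance from $u$ to $v$ in this word differs from $\ell(UW)$ by a constant, which proves mixing.
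\end{proof}

\end{document}
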